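\documentclass[11pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hU}{\widehat{U}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{corollary}[theorem]{Corollary}
  \newtheorem{lemma}{Lemma}
  \newtheorem{clm}[lemma]{Claim}
\theoremstyle{definition}
  \newtheorem{definition}{Definition}

\begin{document}
\title{A sharp quantum lower bound for\\ inverting a permutation with advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm receives $S$ qubits of advice about a random permutation $f\colon[N]\to[N]$, then a random challenge $y$, and must find $f^{-1}(y)$ with $T$ quantum queries. We prove that success probability $\eps$ requires
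\[
S\ \ge\ \frac{\eps N}{T+1}\,\log_2\frac{\eps N}{81(T+1)^2}.
\]
The best previous bound, $ST+T^2=\Omega(\eps N)$, fell short of Hellman's classical algorithm by a logarithmic factor. For constant $\eps$, our bound shows that Hellman's algorithm is optimal up to a constant factor when $T\le N^{1/2-\Omega(1)}$, and up to a factor $1+o(1)$ when $T=N^{o(1)}$. The bound also holds if $f^{-1}$ may be queried at every point other than $y$. In that model it improves the known $ST^2=\tilde\Omega(N)$, and for constant $\eps$ it is optimal up to $1+o(1)$ for all $T=o(\sqrt N)$.

We also determine, to leading order, the advice needed for Yao's box problem over a large alphabet. Both results follow from a lemma on erasing a random part of the oracle.
\end{abstract}

\section{Introduction}
How much must be stored about a permutation of $[N]$ so that it can later be inverted with $T$ evaluations? Hellman \cite{hellman} stores one pointer for every $T+1$ points, which takes about $\frac{N}{T+1}\log N$ bits.\footnote{Throughout, $\log$ is to base 2 and $\ln$ is to base $e$. The notation $\tilde\Omega$ suppresses polylogarithmic factors.} Yao \cite{yao} and De, Trevisan and Tulsiani \cite{de} showed that classical algorithms can do little better. A quantum algorithm needs no advice once $T$ is of order $\sqrt N$ \cite{grover}, and De et al.\ asked what quantum algorithms can do with advice.

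Nayebi, Aaronson, Belovs and Trevisan \cite{nabt} gave the first lower bound: with $S$ bits of classical advice, inverting an $\eps$ fraction of the points requires $ST^2=\tilde\Omega(\eps N)$. Hhan, Xagawa and Yamakawa \cite{hxy} and Chung, Liao and Qian \cite{clq} obtained bounds of this type for quantum advice. For random \emph{functions}, the stronger bound $ST+T^2=\Omega(\eps N)$ is due to Chung, Guo, Liu and Qian \cite{cglq} for classical advice and to Liu \cite{liu} for quantum advice. The work closest to ours is that of Akshima, Besselman, Chung, Guo and Yang \cite{abcgy}, who proved
\begin{equation}\label{old}
\eps=O\Bigl(\frac{ST}{N}+\frac{T^2}{N}\Bigr)
\end{equation}
for permutations and quantum advice. Hhan, Jo and Liu \cite{hjl} recently extended \eqref{old} to salted permutations. For constant $\eps$ and $T=o(\sqrt N)$, the bound \eqref{old} gives $S=\Omega(N/T)$. It therefore allows a quantum algorithm to replace each of Hellman's pointers by $O(1)$ qubits. We show that this is impossible, and that for $T=N^{o(1)}$ not even a constant factor can be saved.

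The proofs of \eqref{old} pass through a bit-fixing model, and \cite{abcgy} analyzes that model with the representation theory of the symmetric group, following Rosmanis \cite{rosmanis}. We return instead to the plan of \cite{de,nabt}: hide a random part of the oracle, and show that the advice says much about the hidden part. The hybrid argument \cite{bbbv} allows one to hide a fraction of about $1/T^2$. Our erasure lemma (\S\ref{prelim}) allows a fraction of about $1/T$, with exactly the loss that a classical algorithm would incur.

Our lower bounds are the following. In both, $T\ge0$ is any integer and $0<\eps\le1$.

\begin{theorem}[Yao's box problem lower bound]\label{box}
Let $X\in[K]^N$ and $y\in[N]$ be independent and uniform. Suppose a quantum algorithm receives $y$ and $S$ qubits of advice depending on $X$, makes $T$ queries to $X$ at positions other than $y$, and outputs $X_y$ with probability at least $\eps$. Then
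\[
S\ \ge\ \frac{\eps N}{T+1}\log\frac{\eps K}{8}.
\]
\end{theorem}

\begin{theorem}[Permutation inversion lower bound]\label{main}
Let the permutation $f\colon[N]\to[N]$ and $y\in[N]$ be independent and uniform. Suppose a quantum algorithm receives $y$ and $S$ qubits of advice depending on $f$, makes $T$ queries to $f$, and outputs $f^{-1}(y)$ with probability at least $\eps$. Then
\[
S\ \ge\ \frac{\eps N}{T+1}\log\frac{\eps N}{81(T+1)^2}.
\]
The same holds for \emph{two-sided} algorithms, whose queries may also be made to $f^{-1}$ at points other than $y$.
\end{theorem}

For $T\ge1$, Theorem~\ref{main} improves \eqref{old} to
\begin{equation}\label{new}
\eps=O\Bigl(\frac{ST}{N\log(2+S/T)}+\frac{T^2}{N}\Bigr).
\end{equation}
For two-sided algorithms the improvement is polynomial. The best bound we know of in that model is $ST^2=\tilde\Omega(N)$ for constant $\eps$, by Alagic, Bai, Poremba and Shi \cite{abps}.

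To show that Theorem~\ref{main} is sharp, we count the advice used by variants of the algorithms of Hellman, Yao and Grover.

\begin{theorem}[Upper bounds]\label{upper}
Suppose $\Lambda=\eps N/(T+1)^2\ge16$. At least $\eps N$ points of every permutation can be inverted with certainty, using $T$ queries and $S$ bits of classical advice,
\begin{enumerate}[(a)]
\item by a classical algorithm that queries only $f$, with
\[
S\le\frac{\eps N}{T+1}\log\bigl(18\eps N(T+1)\bigr)+O(\log N);
\]
\item by a two-sided quantum algorithm, with
\[
S\le\frac{\eps N}{T+1}\bigl(\log\Lambda+O(\log\log\Lambda)\bigr)+O(\log N).
\]
\end{enumerate}
\end{theorem}

Let $N\to\infty$ with $\eps N/(T+1)\ge\log N$, so that the additive terms are of lower order. For $T+1=(\eps N)^{o(1)}$, the least advice needed for inversion is then
\[
(1+o(1))\,\frac{\eps N}{T+1}\log(\eps N),
\]
whether the queries and the advice are classical or quantum. This expression remains correct up to a constant factor for $T+1\le(\eps N)^{1/2-\Omega(1)}$. In the two-sided quantum model, the least advice is $(1+o(1))\frac{\eps N}{T+1}\log\Lambda$ whenever $\Lambda\to\infty$. The gap that remains for forward queries is described in \S\ref{conc}.

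\section{Preliminaries}\label{prelim}
We use the standard query model, in which computation between queries is free. The oracle is described by a string $X=(X_1,\dots,X_N)$, and the advice occupies a register $Q$ of $S$ qubits. Success probabilities are taken over the oracle, the challenge and the measurements. They are linear in the advice state, so we may assume that the advice is a pure state $\psi=\psi_X$ and that any shared randomness has been fixed.

For a fixed challenge $y$, an algorithm consists of an isometry $V_0$ from $Q$ into a finite-dimensional workspace, unitaries $V_1,\dots,V_T$, and a projective measurement $\{\Pi_x\}$ that gives the output. These depend on $y$ but not on $X$. For any operator $M$ on the workspace, put
\[
U[M]=V_TMV_{T-1}\cdots V_1MV_0 .
\]
With query operator $O$, the output is $x$ with probability $\|\Pi_xU[O]\psi\|^2$. If $M$ is a contraction, meaning $\|M\|\le1$, then so is $U[M]$. (Substituting contractions for the oracle is familiar from \cite{abp}.)

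\begin{definition}
Let $J$ be a finite set with $0\notin J$. A family of operators $(O_i)_{i\in\{0\}\cup J}$ is \emph{orthogonal} if each $O_i$ is a contraction and $O_i=P_iO_iP_i$ for mutually orthogonal projectors $P_i$.
\end{definition}

For such a family, $\sum_iz_iO_i$ is a contraction whenever all $|z_i|\le1$. In our applications $O_j$ is the part of the query operator that uses $X_j$, and $O_0$ is a part that is never erased.

A \emph{path} is a sequence $\mathbf i=(i_1,\dots,i_T)$ in $\{0\}\cup J$. Let $J(\mathbf i)$ be the set of elements of $J$ that occur in it, and let $U_{\mathbf i}=V_TO_{i_T}\cdots V_1O_{i_1}V_0$. Thus $U[\sum_iO_i]=\sum_{\mathbf i}U_{\mathbf i}$. For $0<p<1$, a \emph{$p$-random} subset of $J$ contains each element independently with probability $p$. We always write
\[
t=\sqrt{1-p},\qquad \kappa=(1-p)^{-T}.
\]

\begin{definition}\label{erased}
For any family $(O_i)_{i\in\{0\}\cup J}$ and any $R\subseteq J$, the \emph{erased operator} is
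\[
\hU_R=\sum_{\mathbf i:\ J(\mathbf i)\cap R=\emptyset}(1-p)^{-|J(\mathbf i)|}\,U_{\mathbf i}.
\]
\end{definition}

We discard the paths that meet $R$ and divide each remaining path by its probability of surviving. This is the Horvitz--Thompson estimator \cite{ht} applied to the sum over paths. The operator $\hU_R$ does not involve $O_j$ for $j\in R$. It need not be a contraction, since the reweighting disturbs the cancellations between paths. The next lemma says that, in mean square, it is controlled by a run of the algorithm with random phases on its queries.

\begin{lemma}[Erasure lemma]\label{erasure}
For each $0<p<1$ there is a distribution $\mu_p$ on the unit circle with the following property. Let $(O_i)_{i\in\{0\}\cup J}$ be orthogonal, let $R\subseteq J$ be $p$-random, let $(z_j)_{j\in J}$ be independent with law $\mu_p$, and put $M(z)=tO_0+\sum_{j\in J}z_jO_j$. Then
\begin{enumerate}[(a)]
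\item $\E_R\,\hU_R=U[\sum_iO_i]$;
\item $\E_R\|\Pi\hU_R\psi\|^2\le\kappa\,\E_z\|\Pi\,U[M(z)]\psi\|^2$ for every vector $\psi$ and projector $\Pi$;
\item $\E_R\,\hU_R\hU_R^\dagger\preceq\kappa\,\Id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_j=\mathbf 1[j\notin R]/(1-p)$ and $\xi_{\mathbf i}=\prod_{j\in J(\mathbf i)}\xi_j$. Then $\hU_R=\sum_{\mathbf i}\xi_{\mathbf i}U_{\mathbf i}$ and $\E\,\xi_{\mathbf i}=1$, which proves (a).

Let $\mu_p$ be the law of $e^{\mathrm i\vartheta}$, where the density of $\vartheta\in[0,2\pi)$ is the Poisson kernel
\[
\frac1{2\pi}\sum_{k\in\mathbb Z}t^{|k|}e^{\mathrm ik\vartheta}=\frac{1-t^2}{2\pi|1-te^{\mathrm i\vartheta}|^2}.
\]
Thus $\E\,z_j^k=t^{|k|}$ for all integers $k$. Let $a_j(\mathbf i)$ be the number of occurrences of $j$ in $\mathbf i$, and put $\zeta_j=z_j/t$ and $\zeta_{\mathbf i}=\prod_{j\in J}\zeta_j^{a_j(\mathbf i)}$. Since $U[M]$ is homogeneous of degree $T$ in $M$,
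\begin{equation}\label{homog}
\sum_{\mathbf i}\zeta_{\mathbf i}U_{\mathbf i}=U\Bigl[O_0+\sum_{j\in J}\zeta_jO_j\Bigr]=t^{-T}\,U[M(z)].
\end{equation}

We compare the two systems of weights, first for a single $j$. For $0\le a,b\le T$, with the convention $0^0=1$, define the Gram matrices
\begin{align*}
G_{ab}&=\E\,\xi_j^{\min(a,1)}\xi_j^{\min(b,1)}=(1-p)^{-\min(a,b,1)},\\
G'_{ab}&=\E\,\overline{\zeta_j}^{\,a}\zeta_j^{\,b}=t^{|a-b|-a-b}=(1-p)^{-\min(a,b)}.
\end{align*}
Their difference is
\[
G'_{ab}-G_{ab}=\sum_{c=2}^{T}\bigl((1-p)^{-c}-(1-p)^{-(c-1)}\bigr)\,\mathbf 1[a\ge c]\,\mathbf 1[b\ge c],
\]
a nonnegative combination of positive semidefinite matrices. Hence $0\preceq G\preceq G'$. Replacing one tensor factor at a time gives $G^{\otimes J}\preceq G'^{\otimes J}$.

By independence, $\E\,\xi_{\mathbf i}\xi_{\mathbf i'}$ and $\E\,\overline{\zeta_{\mathbf i}}\zeta_{\mathbf i'}$ are the entries of $G^{\otimes J}$ and $G'^{\otimes J}$ in row $(a_j(\mathbf i))_j$ and column $(a_j(\mathbf i'))_j$. Therefore, for any vectors $w_{\mathbf i}$,
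\begin{equation}\label{compare}
\E_R\Bigl\|\sum_{\mathbf i}\xi_{\mathbf i}w_{\mathbf i}\Bigr\|^2\le\E_z\Bigl\|\sum_{\mathbf i}\zeta_{\mathbf i}w_{\mathbf i}\Bigr\|^2 .
\end{equation}
Taking $w_{\mathbf i}=\Pi U_{\mathbf i}\psi$ and using \eqref{homog} gives (b). Taking $w_{\mathbf i}=U_{\mathbf i}^\dagger\phi$ gives
\[
\E_R\|\hU_R^\dagger\phi\|^2\le\kappa\,\E_z\|U[M(\bar z)]^\dagger\phi\|^2\le\kappa\|\phi\|^2
\]
for every $\phi$, which is (c).
\end{proof}

The factor $\kappa$ is attained by a classical algorithm that reads $T$ distinct positions. The lemma holds for each oracle separately, so it applies to permutations as readily as to independent symbols.

The remaining lemmas convert Lemma~\ref{erasure} into a bound on the advice. We write $I(\cdot:\cdot\mid\cdot)$ for quantum conditional mutual information, in nats. As in Nayak's bound for random access codes \cite{nayak}, working with entropy avoids any reuse of the advice state. The next lemma is a form of the area theorem for erasure channels \cite{akb}.

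\begin{lemma}\label{area}
Let $y\in[N]$ be uniform, let $R$ be a $p$-random subset of $[N]\setminus\{y\}$, and let $C=[N]\setminus(R\cup\{y\})$. Put $h(p)=\E_{y,R}\,I(X_y:Q\mid X_C)$. For any distribution of $X$,
\[
N\int_0^1h(p)\,dp\le S\ln2 .
\]
\end{lemma}

\begin{proof}
Draw $u_1,\dots,u_N$ independently and uniformly from $[0,1]$, and let $C_y=\{j:u_j>u_y\}$. The chain rule, applied in decreasing order of $u_y$, gives $I(X:Q)=\sum_yI(X_y:Q\mid X_{C_y})$. Given $u_y=p$, the set $\{j:u_j<u_y\}$ is a $p$-random subset of $[N]\setminus\{y\}$. Averaging gives $I(X:Q)=N\int_0^1h(p)\,dp$. As $X$ is classical, $I(X:Q)$ is at most the entropy of $Q$, which is at most $S\ln2$.
\end{proof}

We bound each term from below by the standard variational inequality for relative entropy (see \cite{bft}), in the following form.

\begin{lemma}\label{test}
Let $(Z,\psi)$ be jointly distributed, where $Z$ is uniform on a finite set $W$ and $\psi$ is the state of $Q$. For any fixed linear maps $(B_x)_{x\in W}$ defined on $Q$ and any $\lambda>0$,
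\[
I(Z:Q)\ge\E\Bigl[\bra\psi\ln\bigl(\Id+\lambda|W|B_Z^\dagger B_Z\bigr)\ket\psi-\lambda\sum_{x\in W}\|B_x\psi\|^2\Bigr].
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the joint state of $Z$ and $Q$ and let $\sigma$ be the product of its marginals, so that $I(Z:Q)=D(\rho\|\sigma)$. Let
\[
\omega=\sum_{x\in W}\proj x\otimes\bigl(\Id+\lambda|W|B_x^\dagger B_x\bigr),
\]
with eigenvalues $\omega_k$. Measuring $\rho$ and $\sigma$ in an eigenbasis of $\omega$ gives distributions $(r_k)$ and $(s_k)$. By data processing and $\ln u\le u-1$,
\[
\tr(\rho\ln\omega)-D(\rho\|\sigma)\le\sum_{k:\,r_k>0}r_k\ln\frac{\omega_ks_k}{r_k}\le\tr(\sigma\omega)-1=\lambda\,\E\sum_{x\in W}\|B_x\psi\|^2.\qedhere
\]
\end{proof}

Parts (a) and (c) of Lemma~\ref{erasure} suffice to bound the logarithmic term.

\begin{lemma}\label{loglemma}
Let $B$ be a random operator and $\theta>0$ a random number, possibly dependent and each taking finitely many values. Suppose $\E\,BB^\dagger\preceq\kappa\,\Id$ and $\E[1/\theta]\le1/\theta_0$, and let $\bar B=\E B$. Then for every fixed vector $\psi$,
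\[
\E\,\bra\psi\ln(\Id+\theta B^\dagger B)\ket\psi\ \ge\ \frac{\|\bar B\psi\|^2}{\kappa}\ln(1+\kappa\theta_0).
\]
\end{lemma}

\begin{proof}
Let $H_u=uBB^\dagger+\theta^{-1}\Id$ and $m_u=u\kappa+1/\theta_0$, so that $\E H_u\preceq m_u\Id$ for $u\ge0$. The identity $\ln(1+\theta a)=\int_0^1\frac{a\,du}{ua+1/\theta}$ and the singular value decomposition of $B$ give
\[
\ln(\Id+\theta B^\dagger B)=\int_0^1B^\dagger H_u^{-1}B\,du .
\]
Expanding $\|H_u^{-1/2}B\psi-H_u^{1/2}\phi\|^2\ge0$ shows that, for any $\phi$,
\[
\bra\psi B^\dagger H_u^{-1}B\ket\psi\ge2\operatorname{Re}\bra\phi B\ket\psi-\bra\phi H_u\ket\phi .
\]
For the fixed vector $\phi=\bar B\psi/m_u$, the right side has expectation at least $\|\bar B\psi\|^2/m_u$. Finally, $\int_0^1du/m_u=\kappa^{-1}\ln(1+\kappa\theta_0)$.
\end{proof}

We will integrate against the probability density $(T+1)/\kappa=(T+1)(1-p)^T$ on $[0,1]$. Writing $\langle\cdot\rangle$ for the mean under this beta density, we have
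\begin{equation}\label{beta}
\begin{gathered}
\langle p\rangle=\frac1{T+2},\qquad\langle\ln\kappa\rangle=\frac T{T+1}\le1,\\
\langle\ln p\rangle=-\sum_{k=1}^{T+1}\frac1k\ge-1-\ln(T+1).
\end{gathered}
\end{equation}

\section{Yao's box problem}

\subsection{Earlier lower bounds}
In Yao's game \cite{yao}, a player takes notes on the contents of $N$ boxes and must later name the content of a given box without opening it. If each box holds one of $K$ symbols, the player can divide the boxes into groups of $T+1$ and note the sum of each group modulo $K$. This costs about $\frac N{T+1}\log K$ bits.

For $K=2$, Nayebi et al.\ \cite{nabt} proved $ST^2=\Omega(N)$ for quantum queries and classical advice. After the improvements of \cite{cglq}, Hhan, Jo and Liu \cite{hjl} obtained the optimal bound $O(\sqrt{ST/N})$ on the advantage. For general $K$ one can regard the box number as a salt, and the generic salting bounds \cite{liu,hjl} give $\eps=O(1/K+ST/N)$. The resulting lower bound on $S$ does not grow with $K$. Theorem~\ref{box} supplies the missing factor $\log K$, with the correct leading constant. It says nothing for $K\le8$.

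\subsection{The advice model}
We identify $[K]$ with $\mathbb Z_K$ and let $F_a$ be the unitary $\ket b\mapsto\ket{b+a}$ on the answer register. On challenge $y$, let $J=[N]\setminus\{y\}$. The query operator is $O=O_0+\sum_{j\in J}O_j$, where
\[
O_0=\proj y\otimes\Id,\qquad O_j=\proj j\otimes F_{X_j}.
\]
This family is orthogonal. A query to position $y$ does nothing, so the model includes controlled queries and algorithms that stop early. Let $\eps_{X,y}=\|\Pi_{X_y}U[O]\psi_X\|^2$. By assumption $\E_{X,y}\,\eps_{X,y}\ge\eps$.

\subsection{Proof of Theorem~\ref{box}}
Fix $p\in(0,1)$ and $\lambda>0$. Given $y$ and $R$, let $B_x=\Pi_x\hU_R$ for $x\in[K]$. These operators depend on $X$ only through $X_C$, where $C=J\setminus R$. Given $X_C$, the symbol $X_y$ is uniform on $[K]$. We apply Lemma~\ref{test} conditionally on $X_C$ and then average:
\begin{equation}\label{boxtest}
h(p)\ge\E_{X,y}\,\E_R\Bigl[\bra{\psi_X}\ln\bigl(\Id+\lambda KB_{X_y}^\dagger B_{X_y}\bigr)\ket{\psi_X}-\lambda\|\hU_R\psi_X\|^2\Bigr].
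\end{equation}
Now fix $X$ and $y$, so that only $R$ is random. By Lemma~\ref{erasure},
\[
\E_RB_{X_y}=\Pi_{X_y}U[O],\qquad\E_RB_{X_y}B_{X_y}^\dagger\preceq\kappa\,\Id,\qquad\E_R\|\hU_R\psi_X\|^2\le\kappa .
\]
Lemma~\ref{loglemma} with $\theta=\theta_0=\lambda K$ turns \eqref{boxtest} into
\[
h(p)\ge\frac\eps\kappa\ln(1+\kappa\lambda K)-\lambda\kappa .
\]
The choice $\lambda=\eps/\kappa^2$ gives $h(p)\ge\frac\eps\kappa\bigl(\ln\frac{\eps K}\kappa-1\bigr)$. By Lemma~\ref{area} and \eqref{beta},
\[
S\ln2\ge\frac{\eps N}{T+1}\bigl(\ln(\eps K)-\langle\ln\kappa\rangle-1\bigr)\ge\frac{\eps N}{T+1}\ln\frac{\eps K}{e^2}.
\]
Since $e^2<8$, the theorem follows.\qed

\subsection{A matching upper bound}
For $\eps=1$, Yao's strategy matches Theorem~\ref{box} up to rounding and three bits per group. For smaller $\eps$, a standard covering argument recovers the factor $\eps$ inside the logarithm.

\begin{lemma}\label{cover}
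\begin{enumerate}[(a)]
\item Let $\mathcal F$ be a finite set of oracles. Suppose that a table drawn from a fixed distribution is good for each oracle with probability at least $\gamma$. Then $\log(1/\gamma)+\log(1+\ln|\mathcal F|)+1$ bits of advice suffice to name a good table.
\item Let $\eps N\ge L$, and divide $N$ challenges into $n=\lceil N/L\rceil$ groups, all but possibly one of size $L$. Suppose the groups are served independently, each with probability at least $q$. Then, with probability at least $(1+6\eps/q)^{-\eps N/L-2}$, the served groups contain at least $\eps N$ challenges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Draw $\lfloor\gamma^{-1}\ln|\mathcal F|\rfloor+1$ tables independently. By the union bound, with positive probability the list contains a good table for every oracle. Fix such a list and let the advice be an index into it.

(b) Let $k=\min\{n,\lceil\eps N/L\rceil+1\}$. Any $k$ groups contain at least $\eps N$ challenges, and $k\le\eps N/L+2\le3\eps n$. Form $k$ disjoint bundles of $b=\lfloor n/k\rfloor\ge1/(6\eps)$ groups each. Each bundle independently contains a served group with probability at least
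\[
1-(1-q)^b\ge\bigl(1+1/(bq)\bigr)^{-1}\ge(1+6\eps/q)^{-1}.\qedhere
\]
\end{proof}

Suppose $\eps N\ge T+1$ and take $L=T+1$. Let the table hold an independent uniform guess for the sum of each group, and call a group served if its guess is right. Then $q=1/K$, and $T$ queries recover any box in a served group. By Lemma~\ref{cover}, a deterministic classical algorithm answers at least $\eps N$ challenges for every $X$ with
\begin{equation}\label{boxupper}
S\le\frac{\eps N}{T+1}\log(1+6\eps K)+O(\log(NK)).
\end{equation}

\section{Inverting a random permutation with advice}

\subsection{Earlier lower bounds}
The compression argument of \cite{de} hides $f$ on a random set of density about $1/T$. A classical inverter often avoids every hidden point except the one it is looking for. It can then be used to recover about $\eps N/T$ hidden values, and the advice must be long enough to account for them. Related classical bounds, including logarithmic factors, are known for succinct indexes \cite{gor}. In \cite{nabt} the hidden values are overwritten, and the density is lowered to about $1/T^2$ so that the quantum algorithm does not notice. For that method the loss is unavoidable, since Grover search can detect a denser set of changes.

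We use the erased operator in place of an overwritten oracle. There is one difficulty that the box problem does not have. An inverter may query $f$ at $f^{-1}(y)$, so this entry cannot be erased, although it is the entry we wish to predict. We therefore try each candidate preimage in turn, and show that the wrong candidates receive little weight in total.

\subsection{Proof of Theorem~\ref{main}}
It suffices to treat two-sided algorithms. Let $X_v=f^{-1}(v)$ for $v\in[N]$. The query register has a forward address $\ket{+,x}$ for each $x$ and an inverse address $\ket{-,v}$ for each $v$. An answer $a\in[N]$ is delivered by a fixed unitary $F_a$ on the answer register, such as addition of $a$. We use no property of $F_a$ except unitarity.

On challenge $y$, let $J=[N]\setminus\{y\}$. For $v\in J$ and $x\in[N]$ define
\begin{gather*}
O_v=\proj{+,X_v}\otimes F_v+\proj{-,v}\otimes F_{X_v},\\
E_x=\proj{+,x}\otimes F_y,\qquad D=\proj{-,y}\otimes\Id .
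\end{gather*}
The true query operator is $O=D+E_{X_y}+\sum_{v\in J}O_v$. As before, the numbers $\eps_{X,y}=\|\Pi_{X_y}U[O]\psi_X\|^2$ have mean at least $\eps$.

Fix $p\in(0,1)$. For $R\subseteq J$ and $C=J\setminus R$, the set of \emph{candidates} is
\[
W=[N]\setminus\{X_v:v\in C\}=\{X_y\}\cup\{X_v:v\in R\}.
\]
Given $X_C$, the preimage $X_y$ is uniform on $W$, and $|W|=|R|+1$. For $x\in W$, let $\hU^x_R$ be the erased operator of the family consisting of $O_0=D+E_x$ and $(O_v)_{v\in J}$, and put
\[
B_x=\Pi_x\hU_R^x .
\]
Informally, $B_x$ runs the erased algorithm on the hypothesis that $f(x)=y$ and checks that the output is $x$. Since $\hU_R^x$ involves $O_v$ only for $v\in C$, the set $W$ and the operators $(B_x)_{x\in W}$ depend on $X$ only through $X_C$.

\begin{clm}\label{weight}
Let $\beta=1+p(2T+1)^2$. For every $f$, every $y$ and every unit vector $\psi$, a $p$-random $R\subseteq J$ satisfies
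\[
\E_R\sum_{x\in W}\|B_x\psi\|^2\le\kappa\beta .
\]
\end{clm}

\begin{proof}
For $x=X_y$ the family defining $\hU^x_R$ is orthogonal. By Lemma~\ref{erasure}(b), this candidate contributes at most $\kappa$.

Now let $v\in J$ and $x=X_v$. Then $x\in W$ exactly when $v\in R$, which has probability $p$. On this event all paths through $v$ are discarded. So $\hU_R^x$ is the erased operator of the smaller family consisting of $D+E_x$ and $(O_w)_{w\in J\setminus\{v\}}$, with erased set $R\setminus\{v\}$. This family is orthogonal, and $R\setminus\{v\}$ is still a $p$-random subset of $J\setminus\{v\}$. Let $(z_w)_{w\in J}$ be independent with law $\mu_p$, and put
\[
M_v=t(D+E_{X_v})+\sum_{w\in J\setminus\{v\}}z_wO_w .
\]
Applying Lemma~\ref{erasure}(b) for each $v$ gives
\begin{equation}\label{wrong}
\E_R\sum_{x\in W}\|B_x\psi\|^2\le\kappa+p\kappa\,\E_z\sum_{v\in J}\|\Pi_{X_v}U[M_v]\psi\|^2 .
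\end{equation}

We bound the last sum for each fixed $z$, by the hybrid argument of \cite{bbbv}. Compare every $M_v$ with the single contraction $M=tD+\sum_{w\in J}z_wO_w$. Let $\psi_0=V_0\psi$ and $\psi_s=V_sM\psi_{s-1}$ for $1\le s\le T$. These vectors have norm at most 1 and do not depend on $v$. Let $P_v$ project onto the two addresses $\ket{+,X_v}$ and $\ket{-,v}$. Then
\[
M_v-M=(tE_{X_v}-z_vO_v)P_v,\qquad\|tE_{X_v}-z_vO_v\|\le2 .
\]
Replace $M$ by $M_v$ one query at a time, starting with the last query. Since $M_v$ is a contraction,
\[
\|\Pi_{X_v}U[M_v]\psi\|\le\|\Pi_{X_v}\psi_T\|+2\sum_{s=0}^{T-1}\|P_v\psi_s\| .
\]
The projectors $(\Pi_{X_v})_{v\in J}$ are mutually orthogonal, and so are $(P_v)_{v\in J}$. The triangle inequality in $\ell_2(J)$ now yields
\[
\Bigl(\sum_{v\in J}\|\Pi_{X_v}U[M_v]\psi\|^2\Bigr)^{1/2}\le1+2T .
\]
Substituting this into \eqref{wrong} proves the claim.
\end{proof}

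We apply Lemma~\ref{test} conditionally on $X_C$, average, and use Claim~\ref{weight} with $\psi=\psi_X$. For every $\lambda>0$ this gives
\begin{equation}\label{permtest}
h(p)\ge\E_{X,y}\,\E_R\,\bra{\psi_X}\ln\bigl(\Id+\lambda(|R|+1)B_{X_y}^\dagger B_{X_y}\bigr)\ket{\psi_X}-\lambda\kappa\beta .
\end{equation}
Fix $X$ and $y$. By Lemma~\ref{erasure}, $\E_RB_{X_y}=\Pi_{X_y}U[O]$ and $\E_RB_{X_y}B_{X_y}^\dagger\preceq\kappa\,\Id$. As $|R|$ is binomial with parameters $N-1$ and $p$,
\[
\E_R\frac1{|R|+1}=\frac{1-(1-p)^N}{pN}\le\frac1{pN}.
\]
So Lemma~\ref{loglemma} applies with $\theta=\lambda(|R|+1)$ and $\theta_0=\lambda pN$, and \eqref{permtest} becomes
\[
h(p)\ge\frac\eps\kappa\ln(1+\kappa\lambda pN)-\lambda\kappa\beta .
\]
Choosing $\lambda=\eps/(\kappa^2\beta)$, we obtain
\begin{equation}\label{hp}
h(p)\ge\frac\eps\kappa\Bigl(\ln\frac{\eps Np}{\kappa\beta}-1\Bigr).
\end{equation}

It remains to integrate over $p$. By concavity of the logarithm and \eqref{beta},
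\[
\langle\ln\beta\rangle\le\ln\Bigl(1+\frac{(2T+1)^2}{T+2}\Bigr)\le\ln\bigl(4(T+1)\bigr).
\]
Lemma~\ref{area}, \eqref{hp} and \eqref{beta} now give
\begin{align*}
S\ln2&\ge\frac{\eps N}{T+1}\bigl(\ln(\eps N)+\langle\ln p\rangle-\langle\ln\kappa\rangle-\langle\ln\beta\rangle-1\bigr)\\
&\ge\frac{\eps N}{T+1}\ln\frac{\eps N}{4e^3(T+1)^2}.
\end{align*}
Since $4e^3<81$, Theorem~\ref{main} follows.\qed

\medskip
To deduce \eqref{new}, put $s=S/(T+1)$ and $\Lambda=\eps N/(T+1)^2$. The theorem says $s\ge\Lambda\log(\Lambda/81)$. Hence either $\Lambda\le81\sqrt{2+s}$ or $\Lambda\le2s/\log(2+s)$. In both cases $\Lambda=O(1+s/\log(2+s))$.

Because the unitaries $F_a$ were arbitrary, the logarithmic gain carries over to random functions.

\begin{corollary}
Let $g\colon[N]\to[K]$ and $u\in[K]$ be independent and uniform. If an algorithm with $S$ qubits of advice about $g$ and $T$ queries to $g$ finds a preimage of $u$ with probability at least $\eps$, then
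\[
S\ge\frac{\eps K}{T+1}\log\frac{\eps K}{81(T+1)^2}.
\]
\end{corollary}

\begin{proof}
Sample $g$ as $g_0\circ f$, with $g_0$ a uniform function and $f$ an independent uniform permutation. Fix $g_0$ so that the success probability over $f$ and $u$ is at least $\eps$. A query to $g$ is a forward query to $f$ in which $F_a$ adds $g_0(a)$. To invert $f$ at $y$, run the algorithm $\mathcal A$ on $g_0(y)$. For every $f$,
\[
\sum_{y\in[N]}\mathbb P\bigl[\mathcal A(g_0(y))=f^{-1}(y)\bigr]=\sum_{u\in[K]}\mathbb P\bigl[\mathcal A(u)\in g^{-1}(u)\bigr].
\]
So this inverter succeeds with probability at least $\eps K/N$, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Matching upper bounds}
\begin{proof}[Proof of Theorem~\ref{upper}]
(a) We run Hellman's algorithm with a guessed table. Let $L=T+1$. The table consists of a uniform permutation $\sigma$, an independent mark on each point with probability $1/L$, and an independent uniform pointer in $[N]$ for each marked point. Put $g=f\circ\sigma$. Evaluating $g$ costs one query, and $f^{-1}(y)=\sigma(g^{-1}(y))$.

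With probability $1/N$, the permutation $g$ is a single cycle. Condition on such a $\sigma$, and cut the cycle into consecutive arcs of $L$ points, with possibly one shorter arc. Call an arc served if its last point $w$ is its only marked point and the pointer of $w$ is $g^{-L}(w)$. The arcs are served independently, each with probability at least
\[
\frac1L\Bigl(1-\frac1L\Bigr)^{L-1}\frac1N\ge\frac1{eLN}.
\]
If $y$ lies in a served arc, iterating $g$ from $y$ first reaches a marked point after some $j\le L-1$ steps. Its pointer is $g^{j-L}(y)$, and $L-1-j$ further steps lead to $g^{-1}(y)$. This takes $T$ queries in all. (If no mark is reached within $T$ steps, the algorithm gives up.) By Lemma~\ref{cover}, a table that serves at least $\eps N$ points can be named with
\[
\Bigl(\frac{\eps N}L+2\Bigr)\log(1+6e\,\eps NL)+O(\log N)
\]
bits. Since $1+6e<18$ and $1\le\eps NL\le N^2$, this proves (a).

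(b) Let $m=\lfloor(T+1)/\log\Lambda\rfloor$ and $b=\max\{1,m^2\}$. Then $2m\le T$ and
\[
\frac{(T+1)^2}{4\log^2\Lambda}\le b\le N .
\]
Divide the domain into $K=\lceil N/b\rceil\le2N/b$ blocks of size at most $b$. Consider the box problem in which box $v$ holds the number of the block containing $f^{-1}(v)$. One inverse query opens any box other than $y$. So the algorithm behind \eqref{boxupper}, run with $T-2m$ queries, finds the correct block for at least $\eps N$ challenges.

That block contains exactly one $x$ with $f(x)=y$. If $m=0$, the block is a single point. Otherwise we use exact Grover search \cite{bhmt}, which finds the unique marked item among $n$ with at most $\lceil\frac\pi4\sqrt n\,\rceil$ iterations. Here this is at most $m$ iterations, each using two queries to $f$. The total is at most $T$ queries, and the length of the advice is at most
\[
\frac{\eps N}{T+1}\cdot\frac{\log(1+48\Lambda\log^2\Lambda)}{1-2/\log\Lambda}+O(\log N).
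\]
For $\Lambda\ge16$ the second fraction is $\log\Lambda+O(\log\log\Lambda)$.
\end{proof}

\section{Conclusions and further work}\label{conc}
For constant success probability and $T=N^{o(1)}$, quantum queries and quantum advice together save at most a vanishing fraction of Hellman's advice. For two-sided algorithms we have found the leading term for every $T=o(\sqrt N)$. These are statements about query complexity. The tables of Theorem~\ref{upper} come from a probabilistic argument, and we make no claim about their running time.

With forward queries only, our bounds do not meet everywhere. For constant $\eps$ and $T=N^\tau$ with $0<\tau<1/2$, they differ by a constant factor. For $T=N^{1/2-o(1)}$, the advice lies between $\Omega(\frac NT\log\frac N{T^2})$ and $O(\frac NT\log N)$, as long as $T=o(\sqrt N)$. By Theorem~\ref{upper}(b), a better lower bound in these ranges would have to use the absence of inverse queries, which our proof does not.

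It would also be interesting to find the leading constant in the box problem for a fixed small alphabet. The classical value cannot be right for $K=2$, since one quantum query computes the parity of two bits. Finally, Lemma~\ref{erasure} assumes nothing about the distribution of the oracle, so it may be useful for other structured oracles with advice.

\end{document}
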